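# Spin-Echo Decay Rate of Two-Dimensional Antiferromagnets through the Quantum-Critical Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the spin-echo decay rate $1/T_{2G}$ of a two-dimensional $O(N)$ antiferromagnet to order $1/N$ for all $T/\rho_s$. The previous result at this order covered only the quantum-critical limit. There we find the amplitude $1-0.22/N$ in place of $1+0.22/N$, and we obtain the $1/N$ correction to the leading $\rho_s/T$ term. The crossover function for $1/(\xi T_{2G})$ reduces to two one-dimensional integrals, with a remainder that we bound uniformly in temperature.

## I. INTRODUCTION

The Gaussian decay of the Cu spin echo measures the momentum integral of the squared static susceptibility [1]. In La$_2$CuO$_4$ it has been used to follow the correlation length $\xi$ up to 900 K [2]. In the scaling theory [3,4] the rate depends on the ground-state moment $N_0$, the stiffness $\rho_s$ and the spin-wave velocity $c$. The variable

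$$\ell=\frac{2\pi\rho_s}{NT}$$

takes the system from the quantum-critical (QC) limit $\ell\to0$ to the renormalized-classical (RC) limit $\ell\to\infty$.

Chubukov, Sachdev and Sokol (CSS) [5] treated the QC limit to order $1/N$ and reported

$$\frac1{T_{2G}}=\frac{A_\pi^2}{\sqrt{4\pi}}\,\frac{N_0^2}{\rho_s}\,\frac{\xi}{a}\;\ell^{-\eta}\left(1+\frac{0.46}{N}\right). \tag{1}$$

Here $A_\pi$ is the hyperfine form factor, $a$ is the lattice spacing, and $\eta=8/(3\pi^2N)$ at this order. The QC correlation length is [4]

$$\xi^{-1}=\frac{\Theta T}{\hbar c}\left(1+\frac{0.2373}{N}\right),\qquad \Theta=2\ln\frac{1+\sqrt5}{2}. \tag{2}$$

At fixed $T$, the amplitude in Eq. (1) therefore becomes $1+0.22/N$. CSS dropped the corrections in $\ell$ and left open their $1/N$ coefficient. These corrections matter, since $0.6<\ell<1.3$ in the experiments.

Later work did not, to our knowledge, revisit the calculation. Equation (1) was compared with Monte Carlo data in Ref. [6]. Elstner *et al.* [7] found a nearly Lorentzian susceptibility in the QC limit and conjectured that this shape persists in the crossover, but did not compute its amplitude there. The RC amplitude was discussed in Ref. [8], where it missed the Monte Carlo value at $T=0.3J$ by about 40%. Recent large-$N$ and bootstrap studies [9,10] concern the critical coupling itself.

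Below we obtain the $1/N$ term for every $\ell$, using the diagrammatic expansion of Ref. [4]. Section II shows that the constant 0.46 must be replaced by a function $f(\ell)$, with $f(0)$ close to zero. Section III treats $\xi$ to the same order and extracts the subleading term.

## II. $1/T_{2G}$ IN THE CROSSOVER REGION

### Self-energy and normalization

We set $T=\hbar=c=1$. In the scaling limit [1,5],

$$\frac1{T_{2G}^2}=\frac{A_\pi^4}{a^2}\int\frac{d^2q}{4\pi^2}\,\chi^2(q). \tag{3}$$

Let $m=1/\xi$. Inside terms of order $1/N$ we may use the $N=\infty$ relation $2\sinh(m/2)=e^{-\ell}$, so that $0<m\le\Theta$. For external momentum $q$, loop momentum $k$ and frequency $\omega_n=2\pi n$, write

$$s=q^2,\quad t=k^2,\quad P^2=t+\omega_n^2,\quad x=|\omega_n|/P,\quad M_n^2=m^2+\omega_n^2 .$$

The angular average of the propagator is $g_n(t,s)=[(t+s+M_n^2)^2-4ts]^{-1/2}$. It gives the two-dimensional bubble

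$$B(s;\lambda,M_n^2)=\int_0^\infty\! dt\,\frac{g_n(t,s)}{t+\lambda}=\int_0^1\frac{d\alpha}{\alpha\lambda+(1-\alpha)M_n^2+\alpha(1-\alpha)s}. \tag{4}$$

The polarization is $\Pi_n(t)=(4\pi)^{-1}\sum_lB(t;M_l^2,M_{l+n}^2)$, and we put $D_n=1/\Pi_n$. Then [4]

$$\chi=\frac{Z}{s+m^2+\Sigma(s)},\qquad \Sigma(s)=\frac1{2\pi N}\sum_n\int_0^\infty\! dt\,D_n(t)\,[g_n(t,s)-g_n(t,-m^2)]. \tag{5}$$

The subtraction places the pole at $s=-m^2$. A smooth cutoff in $P$ multiplies $D_n$, and it will drop out. A constant $D_n$ contributes nothing to Eq. (5), by translation invariance of the loop integral.

The factor $Z$ is fixed in the ordered ground state, where the transverse susceptibility tends to $N_0^2/(\rho_sq^2)$. There $m=0$, and $D_n$ is replaced by

$$D^0=\left[\frac1{8P}+\frac{\ell}{\pi P^2}\right]^{-1}=\frac{8P^2}{P+2\pi b},\qquad b=\frac{4\ell}{\pi^2}.$$

Differentiating the self-energy at $s=0$ gives

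$$Z=\frac{N_0^2}{\rho_s}\left[1+\frac1N\int\frac{d\omega}{2\pi}h^0(\omega)\right],\qquad h^0=\int\frac{dt}{2\pi}D^0\,\frac{t-\omega^2}{P^6}=\frac8\pi\int_0^1\!dx\,\frac{1-2x^2}{|\omega|+2\pi bx}. \tag{6}$$

We insert Eq. (5) into Eq. (3), expand in $\Sigma$, and take the square root:

$$\frac1{T_{2G}}=\frac{A_\pi^2}{\sqrt{4\pi}}\,\frac{N_0^2}{\rho_s}\,\frac\xi a\left[1+\frac{F(\ell)}N+O(N^{-2})\right], \tag{7}$$

$$F=\int\frac{d\omega}{2\pi}h^0-\sum_nH_n,\qquad H_n=m^2\int_0^\infty\frac{ds\,\sigma_n(s)}{(s+m^2)^3}. \tag{8}$$

Here $\sigma_n/N$ is the $n$th term of Eq. (5). We treat $n=0$ exactly, and then show that $H_n$ is close to $h^0(\omega_n)$ for all other $n$.

### The static mode

We use the rapidity variable familiar from two-dimensional sigma models, $t=4m^2\sinh^2(\theta/2)$. Define

$$J(\theta)=\frac{1+\theta/\sinh\theta}{1+\cosh\theta}.$$

Then $g_0(t,-m^2)=1/(2m^2\sinh\theta)$. Two derivatives of Eq. (4) with respect to $\lambda$ give

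$$m^2\int_0^\infty\frac{ds\,g_0(t,s)}{(s+m^2)^3}=\frac{\cosh\theta+(\cosh\theta-2)J}{4m^4\sinh^2\theta}.$$

Consequently

$$H_0=\int_0^\infty\!d\theta\,\frac{v(\theta)}{\beta(\theta)},\qquad v=\frac{e^{-\theta}+(\cosh\theta-2)J}{\sinh\theta}, \tag{9}$$

$$\beta=4\pi m^2\Pi_0=\sum_l\frac{m^2}{M_l^2}\frac{\theta_l}{\sinh\theta_l},\qquad \sinh\frac{\theta_l}2=\frac m{M_l}\sinh\frac\theta2 . \tag{10}$$

In particular, $\beta_0\equiv\beta(0)=(m/2)\coth(m/2)$. Since a constant $D_0$ does not contribute, $\int_0^\infty v\,d\theta=0$.

### Nonzero frequencies

We first compare $H_n$ with the slope of $\sigma_n$ at the pole. By Eq. (4), $B(s;\lambda,\lambda')$ is a Stieltjes function of $s$ with threshold $(\sqrt\lambda+\sqrt{\lambda'})^2$. Hence $\Pi_n$ is a Stieltjes function with threshold at least $\omega_n^2$. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function [11]. Since $D_n$ grows only as $\sqrt t$, this means

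$$D_n(t)=D_n(0)+\int_{\lambda\ge\omega_n^2}d\nu(\lambda)\left[\frac1\lambda-\frac1{\lambda+t}\right],\qquad \nu\ge0 .$$

Using Eq. (4) once more, we find

$$\sigma_n(s)=\int_{\mu\ge4\omega_n^2}d\rho(\mu)\,\frac{s+m^2}{(\mu-m^2)(\mu+s)},\qquad\rho\ge0 .$$

The slope at the pole is $h_n=\int d\rho/(\mu-m^2)^2$. Doing the $s$ integral in Eq. (8) gives $H_n=h_n-\kappa_n$, where

$$\kappa_n=\int\frac{d\rho}{(\mu-m^2)^2}\,\frac{\ln(\mu/m^2)}{\mu/m^2-1},\qquad 0\le\kappa_n\le h_n\frac{\ln(170n^2)}{170n^2-1}. \tag{11}$$

The upper bound uses $\mu/m^2\ge16\pi^2n^2/\Theta^2>170n^2$.

Direct differentiation of Eq. (5) gives

$$h_n=\frac8\pi\int_0^1\!dx\,\frac{1-2x^2}{|\omega_n|+2\pi bx}\;\frac{D_n}{D^0}\left[1+\frac{4m^2x^2(1-x^2)}{\omega_n^2}\right]^{-3/2}. \tag{12}$$

To control $D_n/D^0$, we do the frequency sum in $\Pi_n$:

$$\Pi_n=\frac{\arctan(P/2m)}{4\pi P}+\frac1{\pi P^2}\int_m^\infty\!dE\,n_B(E)\,{\rm Re}\left\langle\frac1{1+z}\right\rangle, \tag{13}$$

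$$z=\frac{2i\omega_nE+2k\sqrt{E^2-m^2}\cos\phi}{P^2}.$$

Here $n_B$ is the Bose function, and the brackets denote the average over $\phi$.

Write $1/(1+z)=1-z+z^2/(1+z)$, and note that ${\rm Re}\langle z\rangle=0$. Because $\int_m^\infty n_B\,dE=\ell+m/2$, the terms of order $1/P$ and $1/P^2$ reproduce $1/D^0$. Two contributions remain.

- Since $|{\rm Re}\,z|\le(k/|\omega_n|)|{\rm Im}\,z|$, we have $|1+z|\ge x$. Also $\langle|z|^2\rangle\le2E^2(1+x^2)/P^2$. The thermal remainder is thus at most $[2(1+x^2)/(\pi xP^4)]\int_m^\infty E^2n_B\,dE$ in magnitude.
- The remainder of the arctangent is at most $2m^3/(3\pi P^4)$. As $n_B\ge1/2$ for $E\le\Theta$, it is covered by extending the preceding integral down to $E=0$.

Therefore

$$\left|\Pi_n-\frac1{D^0}\right|\le\frac{4\zeta(3)(1+x^2)}{\pi xP^4},\qquad \left|\frac{D_n}{D^0}-1\right|\le\frac{0.055\,x^2(1+x^2)}{|n|^3}. \tag{14}$$

The second inequality follows from the first and $D^0\le8P$.

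The last factor in Eq. (12) lies between $1-0.141x^2(1-x^2)/n^2$ and 1. The integrals $\int_0^1|1-2x^2|\,x^2(1\pm x^2)\,dx$ are less than 0.267 and 0.0551, respectively. It follows that

$$|h_n-h^0(\omega_n)|\le\frac4{\pi^2}\left(\frac{0.0147}{n^4}+\frac{0.0078}{|n|^3}\right),\qquad\sum_{n\ne0}|h_n-h^0(\omega_n)|\le0.021 .$$

Finally, $h^0(\omega)$ does not exceed its value $8/(3\pi|\omega|)$ at $b=0$. Indeed, the deficit is a positive multiple of $\int_0^1 x(1-2x^2)\,dx/(|\omega|+2\pi bx)$. This integral is nonnegative, because its numerator has zero mean and changes sign once, from positive to negative. Thus $h_n\le0.145/|n|$, and Eq. (11) gives $\sum_{n\ne0}\kappa_n\le0.012$.

### The crossover function

What is left of Eq. (8) is the difference between the integral and the sum of $h^0$. With a common smooth cutoff,

$$\int_0^\infty\frac{dn}{n+y}-\sum_{n\ge1}\frac1{n+y}\;\longrightarrow\;\psi(1+y)-\ln y\equiv\Psi(y),$$

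where $\psi$ is the digamma function. We arrive at our main result. For every $\ell>0$,

$$\boxed{F(\ell)=\frac8{\pi^2}\int_0^1\!dx\,(1-2x^2)\,\Psi\!\left(\frac{4\ell x}{\pi^2}\right)-\int_0^\infty\!d\theta\,\frac{v(\theta)}{\beta(\theta)}+\delta F,} \tag{15}$$

$$\delta F=\sum_{n\ne0}\left[h^0(\omega_n)-h_n+\kappa_n\right],\qquad -0.021\le\delta F\le0.033 .$$

At $N=3$, omitting $\delta F$ changes the bracket in Eq. (7) by at most 0.011.

Call the first integral $Q$. The Taylor series of $\psi$ gives

$$Q=\frac8{3\pi^2}\left[\ln\frac{\pi^2}{4\ell}+\frac73-\gamma+\frac{\zeta(3)}5b^2+\dots\right], \tag{16}$$

where $\gamma$ is Euler's constant. The logarithm builds the factor $\ell^{-\eta}$. The function which replaces 0.46 in Eq. (1) is therefore $f=F+(8/3\pi^2)\ln\ell$.

The integral $H_0$ is easily done by hand. Using $\int v\,d\theta=0$ and the Euler–Maclaurin formula with unit step,

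$$H_0\simeq\sum_{j\ge1}v(j)\left[\frac1{\beta(j)}-\frac1{\beta_0}\right]-\frac1{540\beta_0^2}.$$

The next term of that formula is about $2\times10^{-4}$. Table I lists the nodes at $\ell=0$. They give $\sum v=0.3853$ and $\sum v/\beta=1.069$. Table II collects the results for five values of $\ell$.

**Table I.** Integrands at $\ell=0$. Dots denote $\partial/\partial\ln m^2$ at fixed $\theta$, and $u$ is defined in Sec. III. For $t\gg1$ one has $v\simeq2e^{-\theta}$, $\beta\simeq(\pi m/2)e^{-\theta/2}+4\ell e^{-\theta}$ and $u\simeq-(2\beta_0+4\ell)e^{-\theta}$.

| $\theta$ | $v$ | $\beta$ | $\dot\beta$ | $u$ | $\dot u$ |
|---|---|---|---|---|---|
| 0 | −1 | 1.07602 | 0.0749 | 1.07602 | 0.0749 |
| 1 | 0.03006 | 0.92674 | 0.0745 | 0.21935 | 0.0723 |
| 2 | 0.19560 | 0.62644 | 0.0729 | −0.10953 | 0.0672 |
| 3 | 0.09952 | 0.37229 | 0.0689 | −0.11029 | 0.0563 |
| 4 | 0.03823 | 0.21440 | 0.0602 | −0.05181 | 0.0370 |
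| 5 | 0.01390 | 0.12593 | 0.0467 | −0.01766 | 0.0164 |
| 6 | 0.00504 | 0.07557 | 0.0322 | −0.00572 | 0.0055 |
| 7 | 0.00184 | 0.04571 | 0.0209 | −0.00202 | 0.0019 |

**Table II.** The crossover function.

| $\ell$ | 0 | 0.5 | 1 | 1.5 | 2 |
|---|---|---|---|---|---|
| $m$ | 0.962 | 0.598 | 0.366 | 0.223 | 0.135 |
| $Q+(8/3\pi^2)\ln\ell$ | 0.719 | 0.721 | 0.726 | 0.732 | 0.740 |
| $H_0$ | 0.710 | 0.920 | 1.106 | 1.264 | 1.398 |
| $f-\delta F$ | 0.009 | −0.199 | −0.380 | −0.532 | −0.658 |

In the QC limit we obtain

$$-0.013<f(0)<0.043, \tag{17}$$

which excludes 0.46. Combining this with Eq. (2), the amplitude at fixed $T$ is $1-(0.22\pm0.03)/N$. Its magnitude agrees with that of CSS, which points to a sign error in their Eq. (7).

The inputs of CSS provide an independent check. Their Eqs. (6) and (8) give

$$\frac{\chi(0)}{\xi^2}=\frac{N_0^2}{\rho_s}\ell^{-\eta}\left[1+\frac1N\left(\frac8{3\pi^2}\ln\frac\pi8-0.231+2\times0.237\right)\right].$$

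The coefficient of $1/N$ is $-0.01$. For an exactly Lorentzian $\chi$ it would equal $f(0)$, so the nearly Lorentzian shape found in Ref. [7] supports Eq. (17).

In the RC limit, $Q=O(\ln\ell/\ell)$, and $\delta F\to0$ by dominated convergence. For $\theta<2\ell$ we may set $\beta=\theta/\sinh\theta$, while the range $\theta>2\ell$ contributes $O(\ln\ell/\ell)$ to $H_0$. The integrand is then

$$\frac{1+e^{-\theta}-\frac32\,{\rm sech}^2(\theta/2)}{\theta}+\frac{\cosh\theta-2}{(\cosh\theta+1)\sinh\theta}.$$

The only nonelementary piece follows from $\int_0^\infty\theta^{p-1}{\rm sech}^2(\theta/2)\,d\theta=4\Gamma(p)(1-2^{2-p})\zeta(p-1)$. We find

$$F=-\ln\ell-18\zeta'(-1)-\frac\gamma2-\frac52\ln2-\frac34+o(1)=-\ln\ell+0.2061+o(1). \tag{18}$$

The logarithm is the expansion of the known RC factor $\ell^{-1/(N-2)}$. The constant is close to the value 0.188 known for $\chi(0)/\xi^2$ [8,12], again as expected for a nearly Lorentzian shape.

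## III. THE CORRELATION LENGTH AND THE SUBLEADING TERM

To express the rate through $T$ and $\rho_s$ alone, we need $m$ to order $1/N$. Let $r$ be the deviation of the inverse coupling from its critical value. We expand the fixed-length constraint to first order in the self-energy. The two-loop term is a derivative of $\Pi_n$ with respect to $m^2$, and we get

$$r=-\frac{\ln[2\sinh(m/2)]}{2\pi}+\frac1{4\pi N}\sum_n\int dt\,D_nE_n,\qquad E_n=\frac{\partial\Pi_n}{\partial m^2}+2\Pi_0(0)\,g_n(t,-m^2).$$

In the ordered ground state the same constraint reads

$$r=\frac{N_0^2}{NZ}-\frac{\ell}{\pi N}\int\frac{d^3P}{(2\pi)^3}\frac{D^0}{P^4}.$$

The last term comes from the longitudinal propagator. The self-energy insertion vanishes here, since $\int d^3p\,p^{-4}[(p+P)^{-2}-P^{-2}]=0$. Eliminating $r$ with the help of Eq. (6) gives

$$-\ln\left(2\sinh\frac m2\right)=\ell-\frac XN,\qquad X=\frac12\sum_n\int dt\,D_nE_n+4\ell\int\frac{d^3P}{(2\pi)^3}\frac{D^0\,t}{P^6}. \tag{19}$$

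Equations (7), (15) and (19) determine $1/T_{2G}$ completely at order $1/N$.

To evaluate $X$, put $L=(3x^2-1)/2$ and $K=\int_m^\infty E^2n_B\,dE$. Expanding Eq. (13) and its $m^2$ derivative at large $P$ gives

$$\Pi_n=\frac1{D^0}+\frac{d(x)}{\pi P^4}+\dots,\qquad E_n=\frac{2[\beta_0L-\ell(1-x^2)]}{\pi P^4}+\frac{e(x)}{\pi P^6}+\dots,$$

$$d=-4KL-(2\ell+m)m^2(1-x^2)+\tfrac23m^3,$$

$$e=12K(1-x^2)(5x^2-1)+(3\beta_0+12\ell+6m)m^2(1-x^2)^2-4m^3[1+2n_B(m)x^4].$$

The last term of Eq. (19) is minus the frequency integral of the leading term of $\frac12\int dt\,D_nE_n$, because $L$ has zero angular average. We can therefore proceed as in Sec. II:

$$X=\int_0^\infty\!d\theta\,\frac{u}{\beta}+\frac{16}{\pi^2}\int_0^1\!dx\,[\ell(1-x^2)-\beta_0L]\,\Psi(bx)+\delta X, \tag{20}$$

$$u=\beta_0-\sinh\theta\sum_l\frac{m^4}{M_l^4}J(\theta_l).$$

The remainder $\delta X$ is the convergent sum over $n\ne0$ of $\frac12\int dt\,D_nE_n$ with its leading term removed.

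The RC limit tests Eq. (20). For $\theta<2\ell$, the ratio $u/\beta$ tends to $\tanh(\theta/2)(1+e^{-\theta}-\theta)/\theta$. Beyond that point it tends to $-1/(1+\sqrt t/2\pi b)$. The first integral thus becomes $-2\ell+\ln8\ell+\gamma-2\ln2\pi b$. The second tends to $2\ln2\pi b-1$, and $\delta X\to0$. Hence

$$X\to-2\ell+\ln\ell+3\ln2+\gamma-1 .$$

This is precisely the $1/N$ term of the exact result [13]

$$m=\frac{(8/e)^\Delta}{\Gamma(1+\Delta)}\,(N\Delta\ell)^\Delta e^{-N\Delta\ell},\qquad\Delta=\frac1{N-2}.$$

At small $\ell$ we use Table I and $d\ln m^2/d\ell=-2/\beta_0$. The first integral in Eq. (20) is approximately $\frac12+\sum_{j\ge1}u(j)/\beta(j)-1/(12\beta_0)$, which gives $-0.380-2.01\ell$. The second is $0.581+(32/3\pi^2)\ell\ln(1/\ell)+1.57\ell$. The logarithm reproduces the known exponent $1/\nu=1+32/(3\pi^2N)$.

We do not have a useful bound on $\delta X$, and we estimate it from the next terms of the large-$P$ expansion:

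$$\delta X\approx\frac{16}\pi\sum_{n\ge1}\int_0^1\frac{dx\,x^2}{\omega_n^2(\omega_n+2\pi bx)}\left[e-\frac{16}\pi\,\frac{x\,d\,[\beta_0L-\ell(1-x^2)]}{\omega_n+2\pi bx}\right]\approx0.08+0.08\ell .$$

This gives $X(0)\approx0.28$, whereas Eq. (2) corresponds to $X(0)=0.2373\beta_0=0.255$. The estimate is thus good to about 0.03. The coefficient of $\ell$ in $X$ is $X_1\approx-0.36$. Table I also gives $f'(0)\approx-0.43$, if the slope of $\delta F$ is neglected.

With $y=\ell-X/N$, Eq. (19) yields $m=\Theta-2y/\sqrt5+4y^2/(5\sqrt5)+\dots$. Restoring units, we obtain

$$\frac1{T_{2G}}=\frac{A_\pi^2}{a\sqrt{4\pi}\,\Theta}\frac{N_0^2}{\rho_s}\,\ell^{-\eta}\,\frac{\hbar c}T\left(1-\frac{0.22}N\right)\left[1+\frac{2}{\sqrt5\,\Theta}\left(1+\frac{c_1}N\right)\ell^{1/\nu}+\dots\right], \tag{21}$$

$$c_1=-X_1+\tfrac45X(0)-0.2373+\beta_0f'(0)\approx-0.14 .$$

We put the uncertainty of $c_1$ at about 0.05. Unlike the interval in Eq. (17), this is an estimate rather than a bound.

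## IV. DISCUSSION

We now set $N=3$ and use the $S=1/2$ values $\rho_s=0.18J$ and $N_0=0.307$, with $J$ the exchange constant. Interpolating Table II gives $1+F/3=0.96$, 0.93 and 0.83 at $T/J=0.6$, 0.5 and 0.3. Equation (1) gives about 1.15 throughout this range. At $T=0.5J$, the relation $1/T_{2G}=0.546\times10^4(\xi/a)\ {\rm s}^{-1}$ of CSS becomes

$$\frac1{T_{2G}}\approx0.44\times10^4\,\frac\xi a\ {\rm s}^{-1}.$$

A correlation length inferred from a measured rate therefore increases by about a quarter.

Published Monte Carlo data test this amplitude without reference to hyperfine constants. At $T=0.3J$, Ref. [8] reports a prefactor $0.07$ for the real-space correlator, and the ratio $S(\vec\pi)J^2/(T\xi)^2=1.34$. For a Lorentzian susceptibility these correspond to $1+F/3=0.84$ and $0.77$. Our value 0.83 lies between them, with no adjustable parameter. Equation (1) gives 1.15, and the RC formula of Ref. [8] gives 0.57. The crossover thus accounts for the discrepancy noted in that work.

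CSS asked why corrections in $\rho_s/T$ seem small near $T=0.5J$. Equation (21) indicates that the first $1/N$ correction is not the reason. It lowers the subleading amplitude only from 0.93 to about 0.89, leaving a correction of roughly 60% at that temperature. The apparent agreement with the pure QC formula must come from lattice effects or from higher orders. This fits the finding of Ref. [6] that the rate falls as $T^{-2}$ rather than $T^{-1}$ in this range.

Our error bound controls the coefficient of $1/N$, not the omitted higher orders. Those become important deep in the RC region, where the logarithms must be resummed. Lattice corrections are not included. The corrected amplitude lowers the QC value of $T_1T/T_{2G}$ by 14% at $N=3$, but the $1/N$ correction to $T_1$ is still unknown.

In summary, Eqs. (7), (15) and (19) give the spin-echo decay rate to order $1/N$ over the whole RC–QC crossover. They reverse the sign of the QC correction, supply the missing subleading term, and reproduce the exact RC correlation length at this order.
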